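\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title[Circumscribability of neighborly and cyclic polytopes]
{Circumscribability of Neighborly\\ and Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{neighborly polytope, cyclic polytope, inscribability,
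circumscribability, $f$-vector}

\begin{document}

\begin{abstract}
Chen and Padrol conjectured that in each dimension $d\geq4$, neighborly
polytopes with sufficiently many vertices are not circumscribable. This was
known for cyclic polytopes. We prove the conjecture in every even dimension,
and so obtain infinitely many non-inscribable $f$-vectors in each even
dimension $d\geq4$. The proof rests on a structure theorem: near almost every
facet, a large even-dimensional neighborly polytope is a join of paths.

In the opposite direction, we show that every $d$-polytope with at most $d+3$
facets is inscribable. Together with a result of Doolittle, Labb\'e, Lange,
Sinn, Spreer and Ziegler, this shows that the cyclic polytope $C_d(n)$ is
circumscribable exactly when $d\leq3$ or $n\leq d+3$.
\end{abstract}

\maketitle

\section{Introduction and background}

A polytope is \emph{inscribed} if its vertices lie on a sphere, and
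\emph{circumscribed} if its facets touch a sphere. It is \emph{inscribable} or
\emph{circumscribable} if its combinatorial type has such a realization.
Steinitz \cite{St} showed that duality exchanges the two properties and that
some $3$-polytopes lack them. Rivin \cite{Ri} characterized the inscribable
$3$-polytopes. In higher dimensions there are methods for a fixed normal fan
\cite{MS} and numerical methods for individual types \cite{CGHW}, but few
infinite families have been decided.

A $d$-polytope is \emph{neighborly} if every set of at most
$\lfloor d/2\rfloor$ vertices is the vertex set of a face. The standard example
is the cyclic polytope $C_d(n)$ with $n$ vertices, but for $d\geq4$ there are
superexponentially many others \cite{Pa}. Chen and Padrol proved that $C_d(n)$
is not circumscribable when $d\geq4$ and $n$ is large, and conjectured the same
for all neighborly polytopes \cite[Theorem~2 and Conjecture~8.4]{CP}.

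The closest work to ours is by Doolittle, Labb\'e, Lange, Sinn, Spreer and
Ziegler \cite{D+}. Using Miquel's circle theorem, they showed that no
realization of the dual $C_4(n)^*$ has an inscribed facet if $n\geq8$, and
deduced that $C_d(n)$ is not circumscribable for $n\geq d+4\geq8$. They also
excluded the two non-cyclic neighborly $4$-polytopes with $8$ vertices.

In this article we treat all large neighborly polytopes of even dimension.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:A}
Let $d\geq4$ be even and $0<\eps<1$. There is an $n_0$ such that, for every
neighborly $d$-polytope $Q$ with $n\geq n_0$ vertices, every realization of
$Q^*$ has at most $\eps n$ inscribed facets. In particular, $Q$ is not
circumscribable.
\end{thmintro}

This proves the conjecture of Chen and Padrol for even $d$. Our method does not
cover odd $d$, and we do not estimate $n_0$.

Gonska and Ziegler \cite{GZ} asked how inscribability restricts $f$-vectors.
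The first $f$-vector attained by no inscribed polytope, $(20,40,28,8)$, was
found in \cite{D+}. Theorem~\ref{thm:A} gives infinitely many in every even
dimension $d\geq4$.

\begin{corointro}[Corollary~\ref{cor:f}]
For even $d\geq4$ and all large $n$, no inscribed polytope has the $f$-vector
of $C_d(n)^*$.
\end{corointro}

The local obstruction we use is the Miquel configuration of \cite{D+}. The
difficulty is to find it, since it is absent from some neighborly $4$-polytopes
with $9$ vertices \cite[Section~6]{D+}. We show that in large examples it occurs
almost everywhere. A \emph{grid} of radius $r$ in a simple $2m$-polytope is a
piece of the boundary dual to a join of $m$ paths with $2r+1$ edges each, see
Definition~\ref{def:grid}.

\begin{thmintro}[Theorem~\ref{thm:grid}]\label{thm:C}
Fix $m\geq2$ and $r\geq1$. In the dual of a neighborly $2m$-polytope with $n$
vertices, all but $o(n^m)$ of the $\Theta(n^m)$ vertices are centers of grids
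of radius $r$.
\end{thmintro}

For example, all but $o(n^2)$ edges of a neighborly $4$-polytope lie in exactly
four facets. For comparison, Nevo, Santos and Wilson \cite{NSW} constructed
simplicial $4$-polytopes with $\Theta(n^{3/2})$ edges that lie in three facets.

The cyclic polytopes left undecided in \cite{D+} are $C_d(d+3)$ with $d\geq5$.
It is noted there that a non-circumscribable one would contradict a conjecture
of Gr\"unbaum. We settle these cases by a general construction.

\begin{thmintro}[Theorem~\ref{thm:few} and Corollary~\ref{cor:cyclic}]
\label{thm:D}
Every $d$-polytope with at most $d+3$ facets is inscribable. Consequently,
$C_d(n)$ is circumscribable if and only if $d\leq3$ or $n\leq d+3$.
\end{thmintro}

The construction also shows that $C_4(7)^*$ can be inscribed with rational
coordinates, which answers another question from \cite{D+}.

\medskip
\noindent\textbf{Outline.}
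Section~\ref{sec:few} proves Theorem~\ref{thm:D} and is independent of the
rest. Section~\ref{sec:grids} shows that grids obstruct inscribability and that
they arise from suitable colorings of the facets. Section~\ref{sec:creases}
shows that a hyperplane can rarely cut a grid along a thin diagonal.
Section~\ref{sec:many} uses this to construct the colorings, and proves
Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:questions} lists open
questions.

\section{Inscribability and few facets}\label{sec:few}

For Gale transforms and other standard notions we refer to \cite{Gr}.

\subsection{An ellipsoid from the Gale transform}

\begin{theorem}\label{thm:few}
Every $d$-polytope $P$ with $n\leq d+3$ facets is inscribable.
\end{theorem}

\begin{proof}
The facet inequalities identify the cone over $P$ with
$\{x\in\R^n_{\geq0}:\sum x_ig_i=0\}$ for some $g_1,\dots,g_n\in\R^2$. If some
$g_i=0$, then $P$ is a pyramid. A pyramid over an inscribed polytope is
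inscribed, so this case follows by induction on $d$.

Otherwise, change coordinates in $\R^2$ and rescale the $x_i$ so that
$g_i=\pm(1,t_i)$ with $0<t_i<1$. Let $I_+$ and $I_-$ be the index sets of the
two signs. Then $P$ is combinatorially equivalent to
\[
P'=\Big\{x\in\R^n_{\geq0}:\ \sum_{I_+}x_i=\sum_{I_-}x_i=1,\quad
\sum_{I_+}t_ix_i=\sum_{I_-}t_ix_i\Big\}.
\]
For $x\in\R^n$ put
\[
\phi(s)=\sum_{I_+}x_i\sgn(s-t_i),\qquad
\psi(s)=\sum_{I_-}x_i\sgn(s-t_i),\qquad
q(x)=\int_0^1(\phi^2-\phi\psi+\psi^2)\,ds .
\]

Let $x$ be a vertex of $P'$. It has at most three nonzero coordinates. By
symmetry, assume that exactly one lies in $I_+$, with parameter $t$. The others
have parameters $t'\leq t\leq t''$, where possibly $t'=t''$. Then $\phi^2=1$
almost everywhere. The difference $\psi-\phi$ vanishes outside $[t',t'']$, and
$\psi$ is constant on $(t',t'')$. Since $\int_0^1\sgn(s-t_i)\,ds=1-2t_i$, the
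equations of $P'$ give $\int(\psi-\phi)=0$. Therefore
\[
q(x)=\int_0^1\phi^2+\int_0^1\psi\,(\psi-\phi)=1 .
\]

The form $q$ is positive semidefinite. Its kernel consists of those $x$ whose
coordinates sum to zero over each class of equal vectors $g_i$. Let $q'(x)$ be
the sum of $-x_ix_j$ over all $i<j$ with $g_i=g_j$. It vanishes at the vertices
of $P'$, because the support of a vertex never contains two equal vectors. On
the kernel of $q$ it equals $\frac12\sum x_i^2$. So $q+\eps q'$ is positive
definite for small $\eps>0$, and the vertices of $P'$ lie on its unit sphere.
\end{proof}

\subsection{Circumscribability of cyclic polytopes}

\begin{corollary}\label{cor:cyclic}
The polytope $C_d(n)$ is circumscribable if and only if $d\leq3$ or
$n\leq d+3$.
\end{corollary}

\begin{proof}
For $n\leq d+3$ apply Theorem~\ref{thm:few} to the dual. By
\cite[Section~3.5]{D+}, $C_d(n)$ is circumscribable for $d\leq3$, and it is not
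for $n\geq d+4\geq8$.
\end{proof}

\begin{proposition}
The polytope $C_4(7)^*$ has a realization with rational vertices on the unit
sphere.
\end{proposition}

\begin{proof}
Take the Gale transform $g_i=(-1)^{i+1}(1,t_i)$ of $C_4(7)$ with
$t=(-6,-5,-4,0,4,5,6)$. On the $5$-dimensional space $\sum x_ig_i=0$ put
$M=\sum_{I_+}x_i$ and $\tilde q=\int_\R(\phi^2-\phi\psi+\psi^2-M^2)$. By the
proof above, $\tilde q$ vanishes on the extreme rays of the cone over the
polytope and is nonpositive on that cone.

The symmetry $x_i\leftrightarrow x_{8-i}$ splits the space orthogonally into an
even and an odd part. Let $\alpha$ be the value of $\psi$ on $(0,5)$, and let
$\beta,\gamma$ be the values of $\phi$ on $(4,6)$ and $(0,4)$. On the even part,
\[
\tilde q=10(\alpha-\beta/10)^2-10(M+\beta/10)^2+4\beta^2 .
\]
On the odd part, $4\gamma+2\beta=5\alpha$ and
$\tilde q=10\alpha^2+4\beta^2+8\gamma^2-2\alpha\beta-8\alpha\gamma$. In the
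basis $(0,-2,1)$, $(2,5,0)$ this has Gram matrix
$\left(\begin{smallmatrix}24&-44\\-44&120\end{smallmatrix}\right)$.

Hence $59\tilde q$ is equivalent over $\mathbb Q$ to the diagonal form
$\langle-1,1,6,59,354\rangle$. The vectors $(1,1,2)$, $(7,-1,-3)$ and
$(-1,17,-8)$ are pairwise orthogonal with squared lengths $6$, $59$ and $354$.
So $59\tilde q\cong\langle-1,1,1,1,1\rangle$ over $\mathbb Q$. In these
coordinates, cut the cone with a hyperplane on which the first coordinate is
$\pm1$.
\end{proof}

\section{Grids in duals of neighborly polytopes}\label{sec:grids}

From now on $d=2m\geq4$ and $[m]=\{1,\dots,m\}$. Constants in $O(\cdot)$ depend
only on $d$ and on the subscripts shown. Distances between vertices are graph
distances.

\subsection{Notation and counting}

Let $P\subset\R^d$ realize the dual of a neighborly $d$-polytope with $n$
vertices. After a translation,
\[
P=\{z:u(z)\geq0\text{ for all }u\in V\},
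\]
where $V$ is a set of $n$ affine functions with $u(0)=1$. We identify facets
with their functions. By neighborliness, for every $g\subseteq V$ with
$|g|\leq m$ we can fix a point $z_g\in P$ at which exactly the members of $g$
vanish. For a tuple $e\in V^m$, let $z_e$ be the point belonging to its set of
entries. The first lemma is classical.

\begin{lemma}\label{lem:gp}
Any $d+1$ members of $V$ are linearly independent.
\end{lemma}

\begin{proof}
Up to sign, a dependence among them has at least one negative coefficient and
at most $m$ positive ones. Let $g$ be the set of functions with positive
coefficient. Evaluating at $z_g$ gives a contradiction.
\end{proof}

Fix a generic simplex $\Delta$ containing $P$ in its interior. For
$S\subseteq V$, let $P_S$ be the part of $\Delta$ on which all members of $S$
are nonnegative. This is a simple polytope. For $g\subseteq S$ with
$|g|\leq m$, the face $F^S_g$ of $P_S$ on which $g$ vanishes contains $z_g$.

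The \emph{trace} $T_u$ of $u\in V$ on $P_S$ is the set of vertices $v$ of $P_S$
with $u(v)\leq0$. As for any half-space, its intersection with each face induces
a connected subgraph.

Given a generic linear function, the \emph{index} of a vertex is its number of
descending edges, as in McMullen's proof of the Upper Bound Theorem \cite{Mc}.

\begin{lemma}\label{lem:count}
Let $X$ be a simple $d$-polytope with $N$ facets.
\begin{enumerate}
\item[i)] $X$ has $O(N^m)$ vertices, and all but $O(N^{m-1})$ have index $m$.
\item[ii)] Every hyperplane meets $O(N^{m-1})$ faces of $X$.
\item[iii)] If $X=P_S$, then $|T_u|=O(N^{m-1})$ for every $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A vertex of index $i$ is the bottom of an intersection of $i$ facets, and
the top of an intersection of $d-i$ facets.

ii) The section has dimension at most $2m-1$, so it has $O(N^{m-1})$ vertices
by the Upper Bound Theorem. Every face meeting the hyperplane contains one of
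them, and a point lies in at most $2^d$ faces.

iii) By ii) we may ignore vertices with $u=0$. Order the vertices by a small
perturbation of $u$. A vertex of index $m$ with $u<0$ is the top of an $m$-face
on which $u<0$. That face contains no point $z_g$, so it lies in a facet of
$\Delta$. There are $O(N^{m-1})$ such faces.
\end{proof}

\subsection{The obstruction}

\begin{definition}\label{def:grid}
A \emph{grid of radius $r$} in a simple $d$-polytope is a family of distinct
facets $x^k_i$, with $k\in[m]$ and $-r\leq i\leq r+1$, with the following
property. For every $\bi\in\{-r,\dots,r\}^m$, the $d$ facets
$x^k_{i_k},x^k_{i_k+1}$, $k\in[m]$, meet in a vertex $v_\bi$. The
\emph{center} of the grid is $v_{\mathbf 0}$.
\end{definition}

By simplicity, if all $|i_k|<r$, then the neighbors of $v_\bi$ are exactly its
$2m$ lattice neighbors. In particular, the faces $x^1_{i_1}\cap\dots\cap
x^m_{i_m}$ with $-r<i_k\leq r$ are combinatorial cubes. Varying only $i_k$ moves
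$v_\bi$ along the boundary of a $2$-face, its \emph{$k$-row}. Varying only two
coordinates gives a \emph{slice}, which is a grid in a $4$-face.

The next lemma is the obstruction of \cite{D+}, with their skewness argument
replaced by Lemma~\ref{lem:gp}. We use Miquel's theorem in the following form
\cite[Section~3.4]{D+}. Label eight distinct points of a $2$-sphere by the
vertices of a cube. If the quadruples belonging to five faces of the cube are
coplanar, then so is the sixth.

\begin{lemma}\label{lem:miquel}
A facet of $P$ that contains the center of a grid of radius $2$ is not
inscribed.
\end{lemma}

\begin{proof}
After relabeling, the facet is $x^2_0$. Let $E$ be the $3$-space given by the
$d-3$ equations $x^2_0=0$ and $x^k_0=x^k_1=0$ for $k\geq3$. It contains the
eight vertices $v_{(i,j,0,\dots,0)}$ with $-1\leq i\leq2$ and $j\in\{-1,0\}$.
The hyperplanes $x^1_0,x^1_1,x^1_2,x^2_{-1},x^2_1$ give five coplanar
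quadruples, arranged as five faces of a cube.

If the facet were inscribed, the lines $x^1_{-1}=x^1_0=0$ and $x^1_2=x^1_3=0$
of $E$ would be coplanar. These four functions would then be dependent on $E$.
Together with the equations of $E$, they would be $d+1$ dependent members of
$V$, contrary to Lemma~\ref{lem:gp}.
\end{proof}

\subsection{From colorings to grids}

Suppose that some facets of a simple $d$-polytope have colors from $[m]$. An
$m$-tuple of facets is \emph{rainbow} if it uses all $m$ colors, and an
$m$-face is rainbow if the facets containing it do. In a colored polytope we
only consider grids in which $x^k_i$ has color $k$. A \emph{region of
complexity $t$} is a union of relatively open cells of an arrangement of at
most $t$ hyperplanes.

\begin{lemma}\label{lem:color}
Let $X$ be a colored simple $d$-polytope with $N$ facets. Let $Z$ be a region
of complexity $t$ that contains $b$ non-rainbow $m$-faces. Then all but
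$O_r(\beta)$ vertices in $Z$ are centers of grids of radius $r$, where
$\beta=b+(t+1)N^{m-1}$.
\end{lemma}

\begin{proof}
Fix a generic linear function. Call a vertex \emph{good} if it lies in $Z$, has
index $m$, and both its ascending and its descending edges span rainbow faces.
A face that meets $Z$ without being contained in it meets one of the $t$
hyperplanes. Each face has one top and one bottom. So by
Lemma~\ref{lem:count}, only $O(\beta)$ vertices in $Z$ are not good, and only
$O(\beta)$ edges leave $Z$. Hence only $O_j(\beta)$ vertices in $Z$ are within
distance $j$ of a vertex that is not good.

A good vertex lies on two facets of each color. Of the two edges that leave a
facet of color $k$, one ascends and one descends.

Fix colors $k\neq l$. A \emph{$kl$-face} is a $2$-face lying in one facet of
color $k$, one of color $l$, and two of every other color. Each good vertex
lies in four $kl$-faces and is the top of exactly one. Consider the $kl$-faces
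such that all vertices within distance $2$ of their top are good. If there are
$n_*$ good vertices, there are at least $n_*-O(\beta)$ such faces. None is a
triangle, because the two sides at a good vertex are cut out by facets of
colors $k$ and $l$, one each.

Say that $n_4$ of these faces are quadrilaterals and $n_5$ are larger. They
contain four and at least five good vertices, respectively. Thus
\[
4n_4+5n_5\leq4n_*,\qquad n_4+n_5\geq n_*-O(\beta).
\]
So $n_5=O(\beta)$ and $4n_4\geq4n_*-O(\beta)$. Hence all but $O(\beta)$ good
vertices lie in four quadrilateral $kl$-faces.

Discard $O_r(\beta)$ vertices of $Z$. Every remaining vertex $v$ is such that
all vertices within distance $mr+1$ are good and have only quadrilateral
$kl$-faces, for all $k\neq l$. The facets at $v$ of colors other than $k$ define
a polygon. Let $x^k_{-r},\dots,x^k_{r+1}$ cut out consecutive sides of it, with
$v$ on $x^k_0$ and $x^k_1$. They have color $k$. They are distinct because the
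linear function is strictly monotone along this walk. This gives $v_\bi$
whenever $\bi$ has at most one nonzero coordinate.

Now use induction on $\sum|i_k|$. If $i_k,i_l\neq0$, then moving one or both of
them one step towards zero gives three consecutive vertices of a $kl$-face.
This face is a quadrilateral, and its fourth vertex is $v_\bi$.
\end{proof}

\section{Forbidden creases}\label{sec:creases}

In a simplicial sphere one may cone off many parallel diagonal strips in a join
of two paths, as is done in \cite{NSW}. We show that hyperplanes can rarely cut
such strips from a grid. The argument treats a grid as a discrete conjugate net
and uses its Laplace equation, see \cite{BS}.

\subsection{Dimension four}

Consider a grid in a simple $4$-polytope, with facets $x_i,y_j$ and vertices
$v_{ij}$. A \emph{crease of length $c$} is a family of vertices
$v_{i_1j_1},\dots,v_{i_cj_c}$ for which some affine function $u$ satisfies
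\[
u(v_{i_aj_b})\leq0\iff a=b .
\]
A \emph{$w$-window} is a set $\{v_{ij}:i\in I,\ j\in J\}$, where $I$ and $J$ are
intervals of $w$ indices.

\begin{lemma}\label{lem:crease}
There is an absolute constant $c_0$ such that, in a grid of radius $W$ in any
simple $4$-polytope, only $O_w(W)$ of the $w$-windows contain a crease of
length $c_0$.
\end{lemma}

\begin{proof}
Regard affine functions as vectors in $\R^5$ and write $[\cdots]$ for the
determinant. The form $h_{ij}(u)=[x_ix_{i+1}y_jy_{j+1}u]$ is a nonzero multiple
of evaluation at $v_{ij}$. We have $h_{ij}(x_{i+2})=h_{i+1,j}(x_i)$ and
$h_{ij}(y_{j+2})=h_{i,j+1}(y_j)$, so we can orient $\R^5$ to make all these
multiples positive. The $x_i$ cut out consecutive sides of the polygon
$y_j=y_{j+1}=0$, and symmetrically for the $y_j$. Hence
\begin{equation}\label{eq:signs}
[x_ax_bx_cy_jy_{j+1}]>0,\qquad[x_ix_{i+1}y_ay_by_c]>0\qquad(a<b<c).
\end{equation}

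\emph{Step 1: Monotone ratios.}
For $a<b<c$, choose a nonzero linear form $\lambda_{abc}$ that vanishes on
$x_a,x_{a+1},x_b,x_c$. Modulo $x_a,x_{a+1}$, the $y_j$ are consecutive extreme
rays of a pointed $3$-dimensional cone. So the sequence
$\sgn\lambda_{abc}(y_j)$ has at most two zeros and changes at most four times.
On an interval where it is constant and nonzero, the $y_j$ lie in an open
half-plane modulo $x_a,x_b,x_c$. On that interval, \eqref{eq:signs} gives
\begin{equation}\label{eq:signs2}
[x_ax_bx_cy_py_q]>0\qquad(p<q).
\end{equation}
Exchanging $x$ and $y$ in this argument, we see that for each $j$ all but
$O_w(1)$ intervals $I$ of length $w$ satisfy
\begin{equation}\label{eq:turn}
[x_bx_cy_{j-1}y_jy_{j+1}]>0\qquad\text{for all $b<c$ in $I$}.
\end{equation}

Fix $I$ and delete the indices $j$ that violate \eqref{eq:turn}. Delete
$O_w(1)$ more, so that every $\lambda_{abc}$ with $a,b,c\in I$ has constant
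nonzero sign on each remaining interval.

Let $a<b<c<e$ lie in $I$, and work modulo $x_b,x_c$ on one such interval. Take
the affine chart $\lambda_{abc}=\pm1$, with $x_a$ as vertical direction. The
$y_j$ have monotone abscissae by \eqref{eq:signs2} and always turn the same way
by \eqref{eq:turn}. So they form a convex chain. After deleting $O_w(1)$
further indices, $[x_ax_bx_cx_ey_j]$ therefore has constant nonzero sign on
each remaining interval, whenever $x_a,x_b,x_c,x_e$ are independent.

Call the remaining intervals the \emph{stretches} of $I$. Summed over all $I$,
there are $O_w(W)$ deleted indices and $O_w(W)$ stretches. For $p<q$ in a
stretch, put
\[
\rho(p,q)=\frac{[x_bx_cx_ey_py_q]}{[x_ax_bx_cy_py_q]}>0 .
\]
If $x_a,x_b,x_c,x_e$ are dependent, then $\rho$ is constant. Otherwise, send
the line through $x_a$ and $x_e$ to infinity. Then $\rho(p,q)$ is the slope of
a chord of the graph of a convex or concave function. In both cases,
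$\rho(j,j+1)$ is monotone on the stretch, and $\rho(p,q)$ lies between
$\rho(p,p+1)$ and $\rho(q-1,q)$.

\emph{Step 2: Most windows are not steep.}
Let $\kappa>0$ be a small absolute constant, fixed in Step~3. For an interval
$J$ inside a stretch, the \emph{growth} of $(a,b,c,e)$ on $J$ is the change of
$\log\rho(j,j+1)$ from the first to the last consecutive pair of $J$. Call $J$
\emph{steep} for indices $a_1<\dots<a_{13}$ of $I$ if their ten consecutive
quadruples all have growth at least $\kappa$, or all have growth at most
$-\kappa$.

Fix the thirteen indices and a stretch that contains a steep interval. For
$1\leq t\leq11$ put
$\alpha_t(j)=[x_{a_t}x_{a_{t+1}}x_{a_{t+2}}y_jy_{j+1}]$. Since
$\dim\bigwedge^3\R^5=10$, there is a nontrivial relation
$\sum\gamma_t\alpha_t=0$. At each $j$, its two terms of largest absolute value
differ by a factor of at most $10$. So for some $t<t'$ with
$\gamma_t\gamma_{t'}\neq0$,
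\[
\big|\log(\alpha_{t'}(j)/\alpha_t(j))-\log|\gamma_t/\gamma_{t'}|\big|
\leq\log10 .
\]
The ten ratios $\alpha_{t+1}/\alpha_t$ are monotone in the same direction on
the stretch. Hence each $\log(\alpha_{t'}/\alpha_t)$ is monotone there, and it
changes by at least $\kappa$ across each steep interval. Applying the
inequality at the first index of each steep interval shows that only
$O(1/\kappa)$ of them can be pairwise disjoint.

Consequently, for all but $O_w(W)$ windows, $J$ lies in a stretch of $I$ and is
not steep for any thirteen indices of $I$, and the same holds with $x$ and $y$
exchanged.

\emph{Step 3: Such a window has no long crease.}
Suppose that it has a crease of length $c_0$, with function $u$. The $i_a$ are
distinct, and so are the $j_a$. If $c_0$ is large, Ramsey's theorem gives
thirteen vertices of the crease with the following properties. We rename their
facets $x_{i_a},y_{j_a}$ as $x_a,y_a$, for $1\leq a\leq13$.
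\begin{itemize}
\item Both index sequences are monotone. Reversing the $y_j$ and the
orientation if necessary, we take both to be increasing.
\item The sign of $[x_ax_by_py_qu]$ depends only on the order pattern of
$(a,b,p,q)$.
\item The growths of all quadruples of the $x_a$ lie in the same one of
$(-\infty,-\kappa]$, $(-\kappa,\kappa)$, $[\kappa,\infty)$, and likewise for
the $y_a$.
\end{itemize}
As the window is not steep, all these growths lie in $(-\kappa,\kappa)$.

By \eqref{eq:signs2} and its symmetric version, \eqref{eq:signs} holds for the
renamed vectors. Define $h_{ij}$ from them, and put $f_{ij}=h_{ij}(u)$. Then the
four forms $h_{ij}$ with $i\in\{a-1,a\}$ and $j\in\{b-1,b\}$ generate the cone
of forms that vanish on $x_a,y_b$ and are nonnegative on
$x_{a\pm1},y_{b\pm1}$. This cone contains evaluation at the original vertex
$v_{i_aj_b}$.

Taking $a-b\geq3$ or $b-a\geq3$ and using homogeneity of the signs, we get
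$f_{ij}>0$ whenever $|i-j|\geq2$. Taking $a=b$, we get a
$\delta\in\{-1,0,1\}$ with $f_{i,i+\delta}\leq0$ for all $i$.

Put $\alpha_{aj}=[x_{a-1}x_ax_{a+1}y_jy_{j+1}]$ and
$\beta_{ib}=[x_ix_{i+1}y_{b-1}y_by_{b+1}]$. Then
\begin{equation}\label{eq:laplace}
\sum_{i\in\{a-1,a\}}\ \sum_{j\in\{b-1,b\}}
\frac{(-1)^{i+j}\,h_{ij}}{\alpha_{aj}\,\beta_{ib}}=0 ,
\end{equation}
as one checks on the basis $x_{a-1},x_a,x_{a+1},y_b,y_{b+1}$. By Step~1 and the
bound on the growths, $\log(\alpha_{a+1,j}/\alpha_{aj})$ varies by less than
$\kappa$ with $j$. Hence $\alpha_{aj}=\alpha'_a\alpha''_j(1+O(\kappa))$ with
positive factors. Likewise $\beta_{ib}=\beta'_i\beta''_b(1+O(\kappa))$.

Consider the $6\times6$ array
\[
g_{ij}=f_{i,j+\delta}/(\beta'_i\,\alpha''_{j+\delta}),\qquad 3\leq i,j\leq8,
\]
scaled so that $\max|g_{ij}|=1$. It satisfies $g_{ii}\leq0$, and $g_{ij}\geq0$
for $|i-j|\geq3$. By \eqref{eq:laplace}, all its mixed second differences are
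$O(\kappa)$.

If such arrays existed for arbitrarily small $\kappa$, a limit would be a
nonzero array $g_{ij}=p_i-q_j$ with the same sign conditions. For $|i-j|\geq3$,
the identity $g_{ii}+g_{jj}=g_{ij}+g_{ji}$ then forces $p_i=q_i=p_j=q_j$. These
pairs connect all six indices, so the array is zero. This contradiction fixes
$\kappa$ and proves the lemma.
\end{proof}

\subsection{Higher dimensions}

A vertex of a colored simple $d$-polytope is \emph{$w$-tame} if it is the
center of a grid of radius $11w$, no slice of which contains a crease of
length $c_0$.

\begin{lemma}\label{lem:tame}
Let $W\geq11w$. In a colored simple $d$-polytope with $N$ facets, only
$O_w(N^m/W)$ centers of grids of radius $3W$ fail to be $w$-tame.
\end{lemma}

\begin{proof}
Count the pairs $(p,q)$ in which $p$ is the center of a grid of radius $2W$,
and $q$ is a non-tame vertex of the grid of radius $W$ at $p$. By
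Lemma~\ref{lem:crease}, applied to the $O(W^{m-2})$ slices, each $p$ is in
$O_w(W^{m-1})$ pairs. Each non-tame center $q$ of a grid of radius $3W$ is in
at least $W^m$ pairs. There are $O(N^m)$ choices of $p$.
\end{proof}

Now color $S\subseteq V$. A tame vertex of a trace $T_u$ on $P_S$ is
\emph{$L$-short in direction $k$} if some vertex within $L$ steps along its
$k$-row is not in $T_u$. The next lemma says that traces mostly run parallel to
a coordinate hyperplane of the grid.

\begin{lemma}\label{lem:short}
Let $L,m\leq w$ and $|S|>dw$. For each $u\in V$, the set $D$ of $w$-tame
vertices of $T_u$ that are $L$-short in at least two directions has size
$O(L|S|^{m-1}/\sqrt w)$.
\end{lemma}

\begin{proof}
We may fix the two directions $k,l$. Let $g\subseteq S$ consist of one facet of
each other color, and put $F=F^S_g$. For $m=2$ this means $F=P_S$. Every tame
vertex lies in such a face, and every vertex lies in $O(1)$ of them. By
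Lemma~\ref{lem:count}~iii), it suffices to show that
\[
|D\cap F|=O(L/\sqrt w)\,|T_u\cap F| .
\]

For every $x\in S$, the face $F\cap\{x=0\}$ contains $z_{g\cup\{x,u\}}$, so it
contains a vertex of $T_u$. Thus the connected set $T_u\cap F$ has at least
$|S|/d>w$ vertices.

Take distances and balls in the graph of $F$. A ball of radius $r$ around a
tame vertex, with $1\leq r\leq11w$, lies in $2^{m-2}$ parallel slices and has
$\Theta(r^2)$ vertices. Choose a maximal set of vertices $p_i\in D\cap F$ with
mutual distances greater than $2w$. Let $\tau_i$ be the number of vertices of
$T_u$ in the $5w$-ball around $p_i$. Then $\tau_i\geq w$ by connectivity.

If several of these $5w$-balls share a vertex, the corresponding disjoint
$w$-balls lie in the $11w$-ball around one of their centers. So the overlap is
bounded, and $\sum\tau_i=O(|T_u\cap F|)$.

The $2w$-ball around $p_i$ is covered by $2^{m-2}$ windows of side $4w+1$, all
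inside the $5w$-ball. Consider one of them, and let it contain $\nu$ vertices
of $D$. The trace meets each polygon in a connected set. So each row and each
column of the window contains at most $2L$ vertices of $D$. We can therefore
select $\nu'\geq\nu/(4L)$ of them in distinct rows and columns.

Join two selected vertices if one of the other two corners of their rectangle
is in $T_u$. This graph has at most $\tau_i$ edges, and $\nu'\leq\tau_i$. By
Tur\'an's theorem it has an independent set of size at least
$\nu'^2/(3\tau_i)$. An independent set is a crease, so tameness gives
$\nu=O(L\sqrt{\tau_i})=O(L\tau_i/\sqrt w)$. The $2w$-balls cover $D\cap F$, so
summing over $i$ finishes the proof.
\end{proof}

\section{Neighborly polytopes with many vertices}\label{sec:many}

We apply Lemma~\ref{lem:color} twice. It first produces grids in polytopes
$P_S$ of bounded size. We then color each $u\in V$ by the direction of its trace
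on these grids, and apply the lemma to $P$ itself.

\subsection{Colorings from a sample}

For a region $Z$ and nonempty sets $A_1,\dots,A_m\subseteq V$, let
$\delta_Z(A_1,\dots,A_m)$ be the fraction of tuples
$e\in A_1\times\dots\times A_m$ with $z_e\in Z$.

\begin{proposition}\label{prop:sample}
For every $\eps>0$ there are $\eta>0$ and $N$, depending only on $d$ and
$\eps$, with the following property. Let $Z$ be a relatively open simplex. Let
$A_1,\dots,A_m$ be disjoint subsets of $A_0\subseteq V$, each of size at least
$N$, such that
\begin{equation}\label{eq:eta}
\delta_Z(A_{\pi(1)},\dots,A_{\pi(m)})\leq\eta
\quad\text{for every non-injective }\pi\colon[m]\to[m].
\end{equation}
Then there are at most $N$ polytopes $G$, each with at most $3^m$ vertices, and
colorings $\chi_G\colon V\to[m]$, such that:
\begin{enumerate}
\item[a)] At most $\eps|A_1|\cdots|A_m|$ tuples
$e\in A_1\times\dots\times A_m$ have $z_e\in Z\setminus\bigcup G$.
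\item[b)] For at most $\eps|A_0|^m$ tuples $f\in A_0^m$ is there a $G$ such
that $z_f\in G$ and $f$ is not rainbow under $\chi_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $M,L,w,W,1/\eta,s,N$ in this order, each large in terms of $d$, $\eps$
and its predecessors. Let $S$ consist of $s$ elements of each $A_k$,
$k\in[m]$, and give these color $k$. Let $\mu$ be the sum of the uniform
probability measures on $A_0,\dots,A_m$.

For the center $v$ of a grid in $P_S$, let $B(v)$ be the set of the $3^m$
vertices of its grid of radius $1$. Let $U(v)$ be the set of $u\in V$ whose
trace meets $B(v)$. Lemma~\ref{lem:count}~iii) gives
\begin{equation}\label{eq:weight}
\sum_v\mu(U(v))=O(s^{m-1}).
\end{equation}
Call $v$ \emph{admissible} if $\mu(U(v))\leq M/s$ and all vertices of $B(v)$
are $w$-tame. Our polytopes are $G_v=\conv B(v)$ for admissible $v$.

Call $u\in U(v)$ \emph{exceptional} at $v$ if some vertex of $T_u\cap B(v)$ is
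$L$-short in two directions. For every other $u\in U(v)$, pick a vertex of
$T_u\cap B(v)$, and choose $\chi_{G_v}(u)$ so that this vertex is $L$-short in
no direction other than $\chi_{G_v}(u)$. Color the rest of $V$ arbitrarily.

\emph{Proof of b), for every $S$.}
If $z_f\in G_v$, then all entries of $f$ lie in $U(v)$. By
Lemma~\ref{lem:short}, each $u$ is exceptional at $O(Ls^{m-1}/\sqrt w)$
admissible vertices. So the tuples that lie in some $U(v)^m$ and have an entry
exceptional at that $v$ form a fraction $O(LM^{m-1}/\sqrt w)$ of $A_0^m$.

Suppose now that $f\in U(v)^m$ has no exceptional entry and omits color $k$.
Then $f\in U(v')^m$ for every $v'$ within $L$ steps of $v$ along its $k$-row.
Choose a maximal set of admissible vertices, no two within $L$ steps on a common
$k$-row. It has $O(s^m/L)$ elements, and $f\in U(v')^m$ for one of them. So
these tuples form a fraction $O(M^m/L)$ of $A_0^m$. The two fractions sum to
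less than $\eps$.

\emph{Proof of a), for some $S$.}
Choose $S$ and $e=(a_1,\dots,a_m)\in A_1\times\dots\times A_m$ uniformly and
independently. It suffices to show that $z_e\in Z\setminus\bigcup G_v$ has
probability at most $\eps$. We discard three events.

First, $e$ meets $S$ with probability at most $ms/N$. If it does not, then
$S^+=S\cup e$ is a uniform sample with $s+1$ elements of each color, and $e$ is
a uniform rainbow tuple of $S^+$.

Second, by \eqref{eq:eta}, the expected number of non-rainbow $m$-faces
contained in $Z$ is $O(\eta s^m+s^{m-1})$, both for $P_S$ and for $P_{S^+}$.
The term $s^{m-1}$ accounts for faces on the boundary of $\Delta$. Write $U^+$
for the sets $U$ of $P_{S^+}$. We discard the event that $z_e\in Z$ but the
following fails:
\begin{quote}
$(\star)$ The face $F^{S^+}_e$ lies in $Z$, and each of its vertices $v$ is the
center of a grid of radius $2$ with $\mu(U^+(v))\leq2^{-m}M/s$.
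\end{quote}
By Lemmas~\ref{lem:count}~ii) and~\ref{lem:color}, and by \eqref{eq:weight} for
$S^+$, the expected number of rainbow faces that meet $Z$ and violate $(\star)$
is $O(s^m/M)$. So this event has probability $O(1/M)$.

Assume $(\star)$. Let $x^k_{-1},a_k,x^k_1,x^k_2$ be consecutive grid facets of
color $k$. For $\sigma\in\{\pm1\}^m$ put
$g_\sigma=\{x^1_{\sigma_1},\dots,x^m_{\sigma_m}\}$. The cube $F^{S^+}_e$ has
vertices $v_\sigma$, where $v_\sigma$ lies on the facets $e\cup g_\sigma$. In
particular $v_\sigma\in F^S_{g_\sigma}$. For a face $F$, let $C(F)$ be the set
of $u\in V$ that are nonpositive somewhere on $F$. We claim that
\begin{equation}\label{eq:exchange}
C(F^S_{g_\sigma})\subseteq U^+(v_\sigma).
\end{equation}

To see this, add $a_1,\dots,a_m$ to $S$ one at a time. Suppose that
$u(z)\leq0$ at a point $z$ of the current polytope at which a rainbow set $g$
vanishes. If $a_k(z)\geq0$, keep $z$ and $g$. Otherwise, let $x$ be the member
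of $g$ of color $k$, and move $z$ towards
$z_{(g\setminus\{x\})\cup\{u\}}\in P$ until $a_k$ vanishes. This preserves
$u\leq0$ and replaces $x$ by $a_k$ in $g$. At the end, $u$ is nonpositive
somewhere on a rainbow face of $P_{S^+}$ through $v_\sigma$. The vertices of
that face lie in $B(v_\sigma)$, which proves \eqref{eq:exchange}.

Third, call a rainbow face of $P_S$ \emph{defective} if it meets $Z$ and one of
its vertices is within distance $m$ of a vertex that is not $w$-tame. By
Lemma~\ref{lem:color} with radius $4W$ and Lemma~\ref{lem:tame}, the expected
number of defective faces is
\[
O_W(\eta s^m+s^{m-1})+O_w(s^m/W)=O_w(s^m/W).
\]
Put $F=F^S_{g_{(1,\dots,1)}}$. This face meets $Z$. The set $C(F)$ contains all
entries of $e$, and $\mu(C(F))\leq M/s$ by \eqref{eq:exchange}. Given $S$, a
fixed set of measure at most $M/s$ contains all entries of $e$ with probability
at most $(M/s)^m$. So the event that $(\star)$ holds and $F$ is defective has
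probability $O_w(M^m/W)$. We discard it as well. The three discarded
probabilities sum to less than $\eps$.

In the remaining case with $z_e\in Z$, the face $F$ is a cube in a grid of
$P_S$. Two of its facets are cut out by members of $S\setminus\{x^k_1\}$ of
color $k$. By \eqref{eq:exchange}, each of them vanishes at a vertex of
$B(v_{(1,\dots,1)})$, so they are $x^k_{-1}$ and $x^k_2$. Hence the facets
$x^k_{\pm1}$, $k\in[m]$, meet in a vertex $v$ of $F$.

The faces $F^S_{g_\sigma}$ are exactly the rainbow cubes at $v$, and their
vertices make up $B(v)$. By \eqref{eq:exchange} and $(\star)$ we have
$\mu(U(v))\leq M/s$. As $F$ is not defective, $v$ is admissible. Finally,
\[
z_e\in F^{S^+}_e=\conv\{v_\sigma\}\subseteq G_v .\qedhere
\]
\end{proof}

\subsection{Localization}

To arrange \eqref{eq:eta} we use two tools from computational geometry. The
first is Matou\v sek's partition theorem.

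\begin{theorem}[{\cite{Ma1}}]\label{thm:partition}
Let $2\leq s<n$. Any $n$ points in $\R^d$ can be partitioned into classes with
sizes in $[s,2s)$, each contained in a relatively open simplex, so that every
hyperplane crosses $O((n/s)^{1-1/d})$ of these simplices. Here a hyperplane
crosses a simplex if it meets it without containing it.
\end{theorem}

The second is a shallow cutting \cite{Ma2} that respects a given arrangement.
We include a proof, by the sampling method of \cite{CS} in the form of
\cite{GW}. For a simplex $Z$, let $V_Z$ be the set of $u\in V$ that are
nonpositive at some vertex of $Z$. If $z_e\in Z$, then $e\in V_Z^m$.

\begin{lemma}\label{lem:cutting}
For every $\eps>0$ there is a $\Lambda=\Lambda(d,\eps)$ with the following
property. Let $\cH$ be an arrangement of $t$ hyperplanes, let $K\geq1$, and let
$n$ be large in terms of $d,\eps,t,K$. Then $P$ is covered by $O_{\eps,t,K}(1)$
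disjoint relatively open simplices, each inside a cell of $\cH$. A subfamily,
whose members we call \emph{small}, contains $z_e$ for all but $\eps n^m$
tuples $e\in V^m$ and satisfies
\[
|V_Z|<n/K,\qquad\sum_{Z\text{ small}}|V_Z|^m\leq\Lambda n^m .
\]
\end{lemma}

\begin{proof}
Let $R\subseteq V$ be a random $r$-subset, with $r$ large in terms of
$d,\eps,t,K$. Subdivide $P_R$ by $\cH$, and take the pulling triangulation for
the lexicographic order. Its simplices are spanned by the lexicographic minima
of the members of chains of faces.

By Lemma~\ref{lem:count}, the subdivision has $O(r^m)$ vertices off the
hyperplanes of $\cH$, each in $O(1)$ chains. It has $O_t(r^{m-1})$ other
vertices, each in $O_t(1)$ chains. As $r$ is large, there are $O(r^m)$
simplices.

Fix $z\in P$, and let $Z_R$ be the relatively open simplex containing it. If
$u\in R$ is positive at all vertices of $Z_R$, then
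$Z_{R\setminus\{u\}}=Z_R$. Indeed, dropping $u$ extends the faces of the
defining chain without changing their minima. By Lemma~\ref{lem:gp}, at most
$d(d+1)$ members of $V$ vanish at a vertex of a given simplex. So deleting a
random element of an $(r+1)$-set changes the simplex of $z$ with probability at
most $d(d+1)/(r+1)$.

On the other hand, adding to $R$ a function that is negative at a vertex of
$Z_R$ does change the simplex. Hence $\mathbb E|V_{Z_R}|=O(n/r)$. Call $Z$ small
if $|V_Z|\leq Cn/(\eps r)$, for a suitable $C=C(d)$. By Markov's inequality,
some $R$ has the required properties.
\end{proof}

\subsection{Proof of the main results}

Proposition~\ref{prop:sample}~a) covers the points $z_e$ of special tuples
only. To pass to all tuples we use an entropy increment, as in Tao's proof of
the regularity lemma \cite{Ta}.

\begin{theorem}\label{thm:grid}
Fix $d$ and $r$. All but $o(n^m)$ vertices of $P$ are centers of grids of
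radius $r$, uniformly in $P$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. Take $\Lambda$ from Lemma~\ref{lem:cutting}, and take $\eta,N$
from Proposition~\ref{prop:sample} for $\eps/\Lambda$. Let $K$ be large in
terms of these, and let $n\to\infty$. Below, ``bounded'' means bounded
independently of $n$ and $P$.

The functions with $u(0)=1$ form a $d$-dimensional affine space, in which the
conditions $u(z)\leq0$ define half-spaces. Apply Theorem~\ref{thm:partition} to
$V$ with $s=\lceil n/K\rceil$. We get at most $K$ classes, with sizes between
$n/K$ and $3n/K$. The \emph{label} $\ell(e)$ of $e\in V^m$ is the tuple of the
classes of its entries.

\emph{Step 1: Colorings for a given arrangement.}
Let $\cH$ be an arrangement of bounded size, and apply
Lemma~\ref{lem:cutting}. For small $Z$, the set $V_Z$ is cut out of $V$ by a
union of at most $d+1$ half-spaces, and it contains no whole class. So it meets
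$O(K^{1-1/d})$ classes.

For small $Z$ and a label $\ell=(C_1,\dots,C_m)$, put $A_k=C_k\cap V_Z$ and
$\omega(Z,\ell)=\prod|A_k|$. This weight bounds the number of tuples $e$ with
$z_e\in Z$ and label $\ell$. The total weight is at most $\Lambda n^m$.

Put $\theta=K^{-1+1/(2d)}$. The pairs $(Z,\ell)$ with some
$|A_k|<\max(\theta|V_Z|,N)$ have total weight
$O(K^{-1/(2d)}\Lambda n^m)+o(n^m)$. For the other pairs, let
$\pi\colon[m]\to[m]$ have image of size $j<m$. Summing $\omega$ over the classes
$C_k$ with $k\notin\operatorname{im}\pi$ gives at most
\[
|V_Z|^{m-j}\prod_{k\in\operatorname{im}\pi}|A_k|
\ \leq\ \theta^{j-m}\prod_{i\in[m]}|A_{\pi(i)}| .
\]
At most $n^j(3n/K)^{m-j}$ tuples of $V^m$ have their entries $i$ and $i'$ in a
common class whenever $\pi(i)=\pi(i')$. Therefore, summing over these pairs,
\[
\sum\omega(Z,\ell)\,\delta_Z(A_{\pi(1)},\dots,A_{\pi(m)})
\leq\Big(\frac3{\theta K}\Big)^{m-j}n^m=O(K^{-1/(2d)}n^m).
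\]
So those among them that violate \eqref{eq:eta} have total weight
$O(K^{-1/(2d)}n^m/\eta)$. Finally, only $O(n^m/K)$ tuples have a label with a
repeated class.

As $K$ is large, all but $2\eps n^m$ tuples belong to a pair $(Z,\ell)$ to
which Proposition~\ref{prop:sample} applies with $A_0=V_Z$. For each such pair,
fix the polytopes $G$ and colorings it provides, and let $\Gamma(Z,\ell)$ be
the union of these polytopes. For all other pairs, including those where $Z$ is
not small, put $\Gamma(Z,\ell)=\emptyset$.

Let $e\in V^m$ be uniformly random, and let $Z(e)$ be the simplex containing
$z_e$. Part a) of the proposition gives
\begin{equation}\label{eq:cover}
\Pr\big[z_e\notin\Gamma(Z(e),\ell(e))\big]\leq3\eps .
\end{equation}
Let $\cH'\supseteq\cH$ be an arrangement of bounded size in which all simplices
$Z$ and all polytopes $G$ are unions of cells.

\emph{Step 2: Removing the dependence on the label.}
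Start with the empty arrangement and iterate $\cH\mapsto\cH'$. The entropy of
$\ell(e)$, conditioned on the cell containing $z_e$, never increases and lies
in $[0,m\log K]$. So after a bounded number of iterations we reach an $\cH$ for
which passing to $\cH'$ lowers it by at most $\eps^2$. Use the objects of
Step~1 for this $\cH$.

Let $Z'(e)$ be the cell of $\cH'$ containing $z_e$. It determines $Z(e)$, which
in turn determines the cell of $\cH$. Hence the mutual information of $\ell(e)$
and $Z'(e)$, given $Z(e)$, is at most $\eps^2$.

Given $Z(e)$, draw $\ell'$ from the conditional distribution of $\ell(e)$,
independently of $e$. By Pinsker's inequality, the distributions of
$(Z'(e),\ell(e))$ and $(Z'(e),\ell')$ have total variation distance at most
$\eps$. The event in \eqref{eq:cover} depends only on $(Z'(e),\ell(e))$. So
$z_e\notin\Gamma(Z(e),\ell')$ has probability at most $4\eps$. By averaging, we
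can fix one label $\ell_Z$ for each $Z$ such that
\[
\Pr\big[z_e\notin\Gamma(Z(e),\ell_{Z(e)})\big]\leq4\eps .
\]

\emph{Step 3: Grids in $P$.}
For each $Z$, list the polytopes of $(Z,\ell_Z)$ as $G_1,G_2,\dots$. Assign the
coloring $\chi_{G_i}$ to the region
$(Z\cap G_i)\setminus(G_1\cup\dots\cup G_{i-1})$, and assign any coloring to the
rest of $\R^d$. This partitions $\R^d$ into boundedly many regions of bounded
complexity.

By part b) of the proposition and $\sum|V_Z|^m\leq\Lambda n^m$, at most
$5\eps n^m$ tuples $e$ fail to be rainbow under the coloring of the region
containing $z_e$. An $m$-face of $P$ contained in a region has its point $z_e$
there. Apply Lemma~\ref{lem:color} to $P$ in each region and add the bounds.
All but $O_r(\eps n^m)+O_{r,\eps}(n^{m-1})$ vertices are centers of grids of
radius $r$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:main}
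Fix an even $d\geq4$. Only $o(n)$ facets of $P$ are inscribed, uniformly in
$P$. In particular, no neighborly $d$-polytope with sufficiently many vertices
is circumscribable.
\end{theorem}

\begin{proof}
Every facet meets any $m-1$ other facets in a common face, so it has at least
$\binom{n-1}{m-1}/\binom{d-1}{m-1}$ vertices. By Lemma~\ref{lem:miquel} and
Theorem~\ref{thm:grid}, only $o(n^m)$ vertices lie on inscribed facets. Each
vertex lies on $d$ facets, so there are $o(n)$ inscribed facets. The last
assertion follows by duality, because all facets of an inscribed polytope are
inscribed.
\end{proof}

\begin{corollary}\label{cor:f}
For even $d\geq4$ and large $n$, no inscribed polytope has the $f$-vector of
$C_d(n)^*$.
\end{corollary}

\begin{proof}
A polytope with this $f$-vector satisfies $2f_1=df_0$, so it is simple. It has
$n$ facets and $\binom nm$ faces of dimension $m$, so any $m$ facets meet. Thus
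its dual is neighborly, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Open Questions}\label{sec:questions}

Lemmas~\ref{lem:gp} and~\ref{lem:count} both use that the dimension is even, so
the odd case of the conjecture of Chen and Padrol needs a different argument.

\begin{question}
Are there circumscribable neighborly $5$-polytopes with arbitrarily many
vertices?
\end{question}

By Theorem~\ref{thm:few}, the threshold for non-circumscribability is at least
$d+4$. By \cite{D+}, this value is correct for cyclic polytopes.

\begin{question}
For even $d\geq4$, is every neighborly $d$-polytope with at least $d+4$
vertices non-circumscribable?
\end{question}

The last question is related to Erickson's conjecture that $4$-polytopes cannot
have quadratically many non-simplicial facets, see \cite{NSW}.

\begin{question}
Does Theorem~\ref{thm:grid} hold for all simple $2m$-polytopes with $n$ facets?
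\end{question}

\end{document}
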